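\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}

\title{\bf Many roads lead back: \\ Outspiraling motion from eccentric, inclined and chaotic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body that emits gravitational waves while orbiting a point mass spirals inwards. Around some spinning non-Kerr objects, Mariano and Herdeiro found that the inspiral can turn into an \textit{outspiral}. Their result concerns exactly circular, equatorial orbits. We remove both restrictions, within the same adiabatic quadrupole approximation and without assuming that geodesics are integrable. At any spin, the transition survives small eccentricity and inclination whenever the circular orbits are radially and vertically stable, which requires nonzero Ricci curvature at the turning point. For regular toroidal primaries without an ergoregion, we classify the outcomes of all bound orbits. In the slow rotation limit of such a primary, bound orbits with one sign of angular momentum all inspiral, turn and outspiral, whatever their eccentricity and inclination, and even if they are chaotic or resonant. They do so along a single curve, which we give in closed form. At the turning point, the remaining eccentricity and inclination are at most of order $\exp(-c/j^4)$, where $j$ is the rotation parameter.
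\end{abstract}

\tableofcontents

\section{Introduction}

Space-based gravitational wave (GW) detectors will follow extreme mass ratio inspirals over a very large number of orbits \cite{LISA}. In these systems a light body (the secondary) drifts through the geodesics of a heavy one (the primary). They can therefore test whether dark compact objects are Kerr black holes \cite{Herdeiro}, and it is useful to know which kinds of motion are possible only when they are not.

One such feature is the static ring (SR), where a free particle can stay at rest \cite{Collodel2018}. Leh\'ebel and Cardoso \cite{Lehebel} identified SRs as endpoints of quasi-circular inspirals. The GW frequency decreases on the way there, a backward chirp that was computed for hairy black holes in \cite{Collodel2022,Delgado2023}. Mariano and Herdeiro \cite{MH} then showed that a secondary can reach, in finite time, a radius where the prograde and retrograde circular orbits merge, and move outwards from there while still losing energy. This outspiral ends at a SR, at a light ring, or with a loss of stability.

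These analyses assume circular equatorial motion, and the extension to eccentric orbits is the first problem left open in \cite{MH}. There are two obstacles. Firstly, circular orbits remain circular under radiation reaction \cite{KO,Ryan}, but a small eccentricity can grow \cite{Kennefick}. The outspiral may be narrow and may last forever, so even a small oscillation could hide it. Secondly, generic geodesics of the relevant primaries need not be integrable. In spinning boson stars they show resonant islands and chaotic layers \cite{Destounis}, so the usual averaging over invariant tori is not available.

In this work we average over arbitrary invariant measures, following an idea of Artstein and Vigodner \cite{AV}, and derive estimates that hold for all of them. This gives three results.
\begin{enumerate}
\item At any spin, the motion found in \cite{MH} along a stable branch persists under small eccentricity and inclination. It does so uniformly for all time if it ends at an attractive SR.
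\item Around a regular toroidal primary with no ergoregion, every bound orbit has one of four outcomes: an outspiral to the SR, an inspiral to the SR, or one of two borderline cases.
\item For slow rotation, the sign of the initial angular momentum decides the outcome, provided it is not close to zero. For one sign, every bound orbit performs the same inspiral and outspiral, Eq.~\eqref{universal}.
\end{enumerate}
The third is our main result. It requires neither small eccentricity, nor small inclination, nor a sequence of stable circular orbits connecting the SR to infinity.

The paper is arranged as follows. Sec.~\ref{sec2} describes the geodesics and shows that a stable turning point cannot lie in vacuum. Sec.~\ref{sec3} introduces dissipation and derives the three results. Sec.~\ref{sec4} gives an explicit primary and examines eccentric equatorial orbits. Sec.~\ref{sec5} discusses the GW signal, and Sec.~\ref{sec6} concludes. We use geometric units.

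\section{Bound orbits in generic rotating spacetimes}\label{sec2}

As in \cite{MH}, the spacetime is smooth, stationary, axisymmetric, circular and symmetric under $z\to-z$:
\begin{equation}
ds^2=-N^2dt^2+g_{\varphi\varphi}(d\varphi-\omega\,dt)^2+h_{ab}\,dx^adx^b,\qquad x^a=(R,z).
\end{equation}
The associated Cartesian coordinates are $\vec y=(R\cos\varphi,R\sin\varphi,z)$. A prime denotes $\partial_R$ on the equator, where we assume $g'_{\varphi\varphi}>0$. The choice made in \cite{MH} is $g_{\varphi\varphi}=R^2$ there.

Timelike geodesics, parameterized by $t$, are generated by the Hamiltonian per unit mass
\begin{equation}\label{H}
H=\omega L+N\sqrt{1+L^2/g_{\varphi\varphi}+h^{ab}p_ap_b}\,.
\end{equation}
Its value is the energy $E$, and $L=p_\varphi$ is the angular momentum. We write $X$ for the time derivative along this flow, acting on phase space functions.

Circular orbits are the critical points in $(R,z)$ of $U(R,z;L)\equiv H|_{p_a=0}$. We call an equatorial circular orbit \emph{stable} if both $U_{RR}>0$ and $U_{zz}>0$, where subscripts denote derivatives. By the implicit function theorem, stable orbits form branches whose radius $R_c$, energy $E_c$ and angular velocity $\Omega_c$ are smooth functions of $L$, with
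\begin{equation}\label{branch0}
\frac{dE_c}{dL}=\Omega_c=U_L,\qquad \frac{dR_c}{dL}=-\frac{U_{RL}}{U_{RR}},\qquad \frac{d\Omega_c}{dL}=U_{LL}-\frac{U_{RL}^2}{U_{RR}}.
\end{equation}

To express these in terms of the metric, define
\begin{equation}
\beta=-g_{tt}-2\Omega g_{t\varphi}-\Omega^2g_{\varphi\varphi},\qquad B=g_{t\varphi}^2-g_{tt}g_{\varphi\varphi},\qquad \sigma=g'_{t\varphi}+\Omega g'_{\varphi\varphi}.
\end{equation}
Spatial derivatives of $\beta$ are taken at fixed $\Omega$. The geodesic condition is $\beta'=0$, and it implies
\begin{equation}
\sigma^2=(g'_{t\varphi})^2-g'_{tt}g'_{\varphi\varphi}\equiv C .
\end{equation}
The prograde and retrograde orbits of \cite{MH} have $\sigma=+\sqrt C$ and $\sigma=-\sqrt C$, respectively.

Any circular worldline has $L=(g_{t\varphi}+\Omega g_{\varphi\varphi})/\sqrt\beta$. At a geodesic this gives $\partial_\Omega L=B\beta^{-3/2}$ and $\partial_RL=\sigma\beta^{-1/2}$. The inverse relation is $\Omega=U_L$, so
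\begin{equation}\label{ULL}
U_{LL}=\frac{\beta^{3/2}}{B},\qquad U_{RL}=-\frac{\beta\sigma}{B}.
\end{equation}
Moreover, $\sqrt\beta=\min_L(U-\Omega L)$. Differentiating this twice yields
\begin{equation}\label{hess}
U_{RR}-\frac{U_{RL}^2}{U_{LL}}=\frac{\beta''}{2\sqrt\beta},\qquad U_{zz}=\frac{\partial_z^2\beta}{2\sqrt\beta}.
\end{equation}
Therefore
\begin{equation}\label{branch}
\frac{dR_c}{dL}=\frac{\beta\sigma}{B\,U_{RR}},\qquad \frac{d\Omega_c}{dL}=\frac{\beta\beta''}{2B\,U_{RR}}.
\end{equation}
Thus $C=0$ is a regular point of the branch, at which $R_c(L)$ happens to be stationary.

A SR has $\Omega_c=0$, and hence is a critical point of $g_{tt}$. We label its parameters by $S$, and call it \emph{attractive} if it is a nondegenerate local maximum of $g_{tt}$ in the $(R,z)$ plane. By \eqref{hess} and \eqref{branch}, an attractive SR is stable and has
\begin{equation}\label{ab}
a\equiv\frac{d\Omega_c}{dL}\Big|_S>0,\qquad R_c=R_S-b\,\Omega_c+\Oh(\Omega_c^2),\qquad b\equiv-\frac{2g'_{t\varphi}}{|g''_{tt}|}\Big|_S .
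\end{equation}

\subsection{The case of vacuum}\label{vac}

Only radial stability was imposed in \cite{MH}. Once the secondary may leave the equator, vertical stability matters too, and it restricts where the turning point can be.

Expanding \eqref{H} gives $H\simeq U+\frac12\sqrt\beta\,h^{ab}p_ap_b$. By \eqref{ULL} and \eqref{hess}, the radial and vertical epicyclic frequencies obey
\begin{equation}
\kappa^2=\frac{\sqrt\beta\,U_{RR}}{g_{RR}}=\frac{\beta''}{2g_{RR}}+\frac{\beta C}{Bg_{RR}},\qquad \nu^2=\frac{\sqrt\beta\,U_{zz}}{g_{zz}}=\frac{\partial_z^2\beta}{2g_{zz}}.
\end{equation}
The Killing vector $\xi=\partial_t+\Omega\partial_\varphi$ has $\xi^2=-\beta$, so $\frac12\Box\beta=R_{\mu\nu}\xi^\mu\xi^\nu-\nabla_\mu\xi_\nu\nabla^\mu\xi^\nu$. On the orbit $d\beta=0$, and hence $\Box\beta=\beta''/g_{RR}+\partial_z^2\beta/g_{zz}$. The only nonzero first derivatives of the components $\xi_\mu$ there are $\xi_\varphi'=\sigma$ and $\xi_t'=-\Omega\sigma$, which give $\nabla_\mu\xi_\nu\nabla^\mu\xi^\nu=\beta C/(2Bg_{RR})$. It follows that
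\begin{equation}
\kappa^2+\nu^2=R_{\mu\nu}\xi^\mu\xi^\nu+\frac{\beta C}{2Bg_{RR}}.
\end{equation}
Sum rules of this type are known \cite{Vieira,Delgado2022}. What matters here is the value at $C=0$: \emph{a stable turning point requires $R_{\mu\nu}\xi^\mu\xi^\nu>0$}. In a Ricci-flat region, a radially stable turning point has $\nu^2=-\kappa^2<0$, and any inclination grows on the dynamical timescale.

\section{Evolution between bound orbits}\label{sec3}

\subsection{Adiabatic emission without integrability}\label{sec31}

Let $J_{ij}=y_iy_j-\frac13\delta_{ij}|\vec y|^2$ and $J^{(n)}_{ij}=X^nJ_{ij}$. For a secondary of mass $m$, the quadrupole fluxes of energy and angular momentum per unit mass are the averages of $mP$ and $mT$, where \cite{Peters}
\begin{equation}\label{PT}
P=\frac15J^{(3)}_{ij}J^{(3)}_{ij},\qquad T=\frac25\,\epsilon_{3ij}J^{(2)}_{ik}J^{(3)}_{jk}.
\end{equation}
This is the prescription of \cite{MH}, applied to arbitrary geodesics (see also \cite{Kesden}). Both $P$ and $T$ are smooth axisymmetric functions on phase space. On circular orbits they reduce to
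\begin{equation}\label{circflux}
T_c=\frac{32}{5}R_c^4\Omega_c^5,\qquad P_c=\Omega_cT_c .
\end{equation}

Introduce the slow time $s=mt$. By an \emph{adiabatic evolution} we mean a Lipschitz curve $(E(s),L(s))$ such that, for almost all $s$,
\begin{equation}\label{adiabatic}
\frac{dE}{ds}=-\av P,\qquad \frac{dL}{ds}=-\av T .
\end{equation}
The average is taken in a probability measure $\mu_s$, depending measurably on $s$. We only require that $\mu_s$ be invariant under the geodesic flow and supported on bound orbits with energy $E(s)$ and angular momentum $L(s)$. It may describe a regular torus, a resonant orbit or a chaotic region. Invariance is equivalent to
\begin{equation}\label{inv}
\av{Xf}=0\quad\text{for all smooth } f .
\end{equation}
The initial values of $E$ and $L$ do not determine the evolution. Our statements hold for \emph{every} choice of $\mu_s$.

This definition covers the limits of actual radiating trajectories, by the argument of \cite{AV}. Add to $dp_i/dt$ the Burke--Thorne force $-\frac25mJ^{(5)}_{ij}y^j$ \cite{Burke}. Then
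\begin{equation}
\frac{dH}{ds}=-\frac15J^{(5)}_{ij}J^{(1)}_{ij}=-P+XS_1,\qquad
\frac{dL}{ds}=-\frac25\epsilon_{3ij}J_{ik}J^{(5)}_{jk}=-T+XS_2,
\end{equation}
where the smooth functions $S_{1},S_2$ result from two integrations by parts. Take trajectories $\Gamma_m(s)$ in a compact part of phase space, with $m\to0$. Along a subsequence, $(H,L)$ converges locally uniformly, and $ds\otimes\delta_{\Gamma_m(s)}$ converges weakly to some $ds\otimes\mu_s$. Since $Xf=m\,df/ds+\Oh(m)$, the integral of $Xf$ against any test function of $s$ tends to zero. Hence $\mu_s$ obeys \eqref{inv}, the terms $XS_1$ and $XS_2$ drop out, and the limit solves \eqref{adiabatic}.

\subsection{Motion near circular orbits and near the static ring}\label{sec32}

Near a compact piece of a stable branch, define
\begin{equation}
\zeta=(R-R_c(L),\,z,\,p_R,\,p_z),\qquad \eps=E-E_c(L).
\end{equation}
In a small tube $|\zeta|\le r$, the excess energy $\eps$ is bounded above and below by positive multiples of $|\zeta|^2$. It thus measures the squared eccentricity and inclination together. A trajectory cannot leave the tube while $\eps$ stays below its minimum on $|\zeta|=r$. For a secondary in this well, $\mu_s$ is accordingly supported in the tube.

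The geodesic equations read $X\zeta=A(L)\zeta+\Oh(|\zeta|^2)$. The matrix $A$ is invertible, since its eigenvalues are $\pm i\kappa$ and $\pm i\nu$. Eq.~\eqref{inv} then gives $\av\zeta=\Oh(\eps)$. Consequently, the average of any smooth axisymmetric function differs by $\Oh(\eps)$ from its value on the circular orbit. Now
\begin{equation}
\frac{d\eps}{ds}=-\av D,\qquad D\equiv P-\Omega_c(L)\,T,
\end{equation}
and $D$ vanishes on circular orbits by \eqref{circflux}. So, for a constant $K$ independent of $\mu_s$,
\begin{equation}\label{tube}
\Big|\frac{d\eps}{ds}\Big|\le K\eps,\qquad \Big|\frac{dL}{ds}+T_c(L)\Big|\le K\eps .
\end{equation}

These bounds suffice for finite times, but the approach to an attractive SR takes forever. Let $\ell=L-L_S$. Since $E-E_S=\eps+\frac12a\ell^2+\Oh(\ell^3)$ and $E$ cannot increase, the neighborhood
\begin{equation}
\mathcal W=\{E<E_S+\eta\}
\end{equation}
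of the SR is never left, for small $\eta>0$. In it, $\eps+\ell^2=\Oh(\eta)$.

Expand $D=D_1(\ell)\cdot\zeta+D_2(\ell;\zeta)+\Oh(|\zeta|^3)$, with $D_2$ quadratic in $\zeta$. At $\ell=0$ we have $D=P\ge0$, so $D_1(0)=0$ and $D_2(0;\zeta)\ge0$. The linear term therefore averages to $\Oh(|\ell|\eps)$. By invariance, the quadratic term may be averaged along the flow for unit time before taking $\av{\cdot}$. Replacing the flow by its linearization at the SR, we obtain
\begin{equation}\label{gram}
\av D=\Big\langle\int_0^1D_2\big(0;e^{tA(L_S)}\zeta\big)\,dt\Big\rangle+\Oh\big(|\ell|\eps+\eps^{3/2}\big).
\end{equation}
The integrand is $\frac15\delta J^{(3)}_{ij}\delta J^{(3)}_{ij}$, evaluated on a linearized motion about the point $\vec y=(R_S,0,0)$. For this motion, $\delta J_{11}=\frac43R_S\,\delta R$ and $\delta J_{13}=R_S\,\delta z$. If the integral vanishes, so do the third derivatives of $\delta R$ and $\delta z$. These are harmonic oscillations with nonzero frequencies, so $\zeta=0$. The integral is thus a positive definite quadratic form. For small $\eta$, there is then a $\lambda>0$ such that
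\begin{equation}\label{damp}
\frac{d\eps}{ds}\le-\lambda\eps\qquad\text{in }\mathcal W .
\end{equation}
No nonresonance condition on $\kappa$ and $\nu$ was needed.

Next, write $T_c=k(\ell)\ell^5$, where $k$ is smooth and $k(0)=\frac{32}{5}R_S^4a^5>0$. Decrease $\eta$ so that, in $\mathcal W$, the function $T_c$ is increasing, $k\geq k(0)/2$ and $k\ell^4\le\lambda/20$. Set $\gamma=\lambda/(20K)$ and consider the two cones
\begin{equation}
\mathcal C_\pm=\mathcal W\cap\{\eps<\pm\gamma\ell\}.
\end{equation}
Inside them, \eqref{tube} gives $|d\ln|\ell|/ds|\le\lambda/10$. Together with \eqref{damp}, this implies
\begin{equation}\label{cone}
\frac{d}{ds}\frac{\eps}{|\ell|^n}\le-\frac\lambda2\,\frac{\eps}{|\ell|^n},\qquad n=1,5 .
\end{equation}
So $\ell$ cannot reach zero, and the case $n=1$ shows that a cone is never left. The case $n=5$ shows that the error term in
\begin{equation}
\frac{d}{ds}\,\ell^{-4}=4k(\ell)+\Oh\big(\eps/|\ell|^5\big)
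\end{equation}
decays exponentially. Hence $|\ell|$ eventually decreases, and $\ell=\Oh(s^{-1/4})$. Inserting this in $k(\ell)$ gives $\ell^{-4}=4k(0)s+\Oh(s^{3/4})$. In $\mathcal C_\pm$, therefore,
\begin{equation}\label{tail}
\Omega_c=\pm(\Lambda s)^{-1/4}\big[1+\Oh(s^{-1/4})\big],\qquad \Lambda\equiv\frac{128}{5}\,aR_S^4 .
\end{equation}
The error depends on the evolution only through upper bounds on the time $s_0$ at which it is known to be in the cone, and on $1/|\ell(s_0)|$.

An evolution that reaches $\mathcal W$ thus has $\eps=\Oh(e^{-\lambda s})$ and exactly one of the following outcomes.
\begin{itemize}
\item[$(+)$] It enters $\mathcal C_+$. By \eqref{ab}, all points of the orbit then have $R=R_S-b(\Lambda s)^{-1/4}+\Oh(s^{-1/2})$.
\item[$(-)$] It enters $\mathcal C_-$, and $R=R_S+b(\Lambda s)^{-1/4}+\Oh(s^{-1/2})$.
\item[$(0)$] It enters neither cone. Then $|\ell|\le\eps/\gamma$, and the SR is approached exponentially fast.
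\end{itemize}
If $g'_{t\varphi}(R_S)\neq0$, we may orient $\varphi$ so that $b>0$. Then $(+)$ is an outspiral: the whole orbit, apocenter included, lies inside the SR and expands towards it. Outcome $(-)$ is an inspiral.

\subsection{Persistence of the transition}

Does the transition survive a small eccentricity and inclination? For $\eps=0$, Eq.~\eqref{adiabatic} becomes
\begin{equation}\label{qc}
\frac{d\bar L}{ds}=-T_c(\bar L),\qquad\text{so that}\qquad \frac{dR_c}{ds}=-\frac{32}{5}\,\frac{\beta R_c^4}{B\,U_{RR}}\,\Omega_c^5\,\sigma .
\end{equation}
The second equation is the evolution law of \cite{MH}, and the orbit outspirals exactly when $\Omega_c\sigma<0$. The first equation is smooth at $C=0$, so no perturbation is needed to start the outspiral.

Consider a stable branch $L_1\le L\le L_2$, with $\Omega_c>0$ for $L>L_1$. Compare the solution with $\bar L(0)=L_2$ to an adiabatic evolution in the same well, with $L(0)=L_2$ and $\eps(0)=\eps_0$ small. On any bounded time interval during which $\bar L\geq L_1$, Gr\"onwall's inequality applied to \eqref{tube} gives $\eps+|L-\bar L|=\Oh(\eps_0)$. If $\Omega_c(L_1)>0$, this covers the whole branch.

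Suppose instead that $L_1$ is an attractive SR. At some finite time the circular solution lies in $\mathcal C_+$, which is defined by strict inequalities. For small $\eps_0$ the perturbed solution lies there too. From then on $d|L-\bar L|/ds\le K\eps$, because $T_c$ is increasing. By \eqref{damp}, the integral of the right-hand side is $\Oh(\eps_0)$. We have shown:

\begin{result}\label{r1}
Take a stable branch as above, ending either with $\Omega_c(L_1)>0$ or at an attractive SR. For small $\eps_0$, every such adiabatic evolution obeys
\[
|R-R_c(\bar L(s))|+|z|=\Oh(\sqrt{\eps_0})
\]
on the whole orbit, uniformly while $\bar L\ge L_1$. In particular, it follows the circular evolution through every turning point. If the branch ends at an attractive SR, the bound holds for all $s\ge0$ and the outcome is $(+)$.
\end{result}

This argument is local. It applies at any spin, and to primaries with horizons or ergoregions.

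\subsection{Outcome of an arbitrary bound orbit}\label{sec34}

What happens to orbits that are far from circular? This requires global information. We call the primary \emph{toroidal} if:
\begin{enumerate}[label=\roman*.]
\item the metric is smooth for all $\vec y\in\mathbb R^3$, with $g_{tt}<0$ everywhere and $g_{tt}\to-1$ at infinity;
\item the only critical points of $g_{tt}$ are an attractive SR, where $g_{tt}$ takes its maximum, and the origin, where $g''_{tt}>0$.
\end{enumerate}
This is the simplest potential that an off-centered mass distribution can produce. From \eqref{H}, one has $H\ge\sqrt{-g_{tt}}$ and $H\ge(N-|\omega|\sqrt{g_{\varphi\varphi}})\,|p|$, where $|p|$ is the norm of the spatial momentum and its coefficient is positive by i. Hence $\{H\le E_0\}$ is compact for every $E_0<1$. The minimum of $H$ is attained only at the SR, so for small $\eta$ all orbits with $E<E_S+\eta$ lie in its well. A particle at rest at the origin has $L=0$ and an energy $E_O>E_S$.

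Suppose that $P=0$ along a bound geodesic for all $t\geq0$. Then $J_{ij}$ is a bounded quadratic polynomial in $t$, and so is constant. Since $J_{ij}$ determines $\vec y$ up to a sign, the particle is at rest, necessarily at a critical point of $g_{tt}$. In other words, \emph{every bound geodesic radiates, except those at rest on the SR or at the origin}.

Let $P_{\min}(E,L)$ be the least value of $\av P$ among invariant measures with given $E$ and $L$. Weak limits of invariant measures are invariant, so this minimum is attained and is lower semicontinuous. By the previous paragraph, it vanishes only at $(E_S,L_S)$ and $(E_O,0)$.

Along an evolution, $\int_0^\infty P_{\min}\,ds\le E(0)-E_S$. If the curve accumulated at any other point, then, being Lipschitz, it would spend an infinite time in a neighborhood where $P_{\min}$ has a positive lower bound. This is impossible. Since $E$ is monotonic, the curve converges to one of the two points. (This is a version of LaSalle's invariance argument.) Combining this with Sec.~\ref{sec32}:

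\begin{result}\label{r2}
Around a toroidal primary of any spin, every adiabatic evolution with $E(0)<1$ either tends to $(E_O,0)$, or tends to the SR with outcome $(+)$, $(-)$ or $(0)$. In the last three cases, eccentricity and inclination decay exponentially.
\end{result}

In particular, a light ring cannot be an endpoint under condition i, because the momenta stay bounded. This agrees with the boson stars of \cite{MH}, where that endpoint appeared together with an ergoregion. A plunge, inwards or outwards, is not an endpoint either. It produces another bound orbit, to which Result~\ref{r2} applies.

\subsection{Slow rotation: a universal outspiral}\label{sec35}

It remains to decide which outcome a given orbit has. Consider a family of metrics depending smoothly on a rotation parameter $j$, such that:
\begin{enumerate}[label=\alph*)]
\item for $j=0$ the primary is toroidal and static, $\omega\equiv0$;
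\item condition i holds for small $j$, with $g_{tt}\to-1$ uniformly in $j$;
\item $\partial_jg'_{t\varphi}<0$ at $j=0$ and $R=R_S$.
\end{enumerate}
Up to the orientation of $\varphi$, c) only asks that this derivative be nonzero. The attractive SR persists for small $j$, and the constants $K,\lambda,\eta,\gamma$ of Sec.~\ref{sec32} can be chosen independently of $j$. Fix any $E_0<1$ and $L_0>0$, and consider all evolutions with
\begin{equation}\label{data}
E(0)\le E_0,\qquad L(0)\ge L_0 .
\end{equation}
We first show that they all enter $\mathcal C_+$ when $j=0$, and then turn on the rotation. Below, $c_1,c_2,\dots$ are positive constants.

\paragraph{Step 1: for $j=0$, the angular momentum stays positive.}
Let $Y=(y^1,y^2)$, $\Pi=(p_1,p_2)$ and $Q=Y\cdot\Pi$. By Schwarz's theorem \cite{Schwarz}, a smooth function invariant under an orthogonal action of a compact group is a smooth function of the generators of the invariant polynomials. So $T$ is a smooth function of $|Y|^2,|\Pi|^2,Q,z,p_z$ and $L$.

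The reflection $\varphi\to-\varphi$ is an isometry when $j=0$. It reverses $T$ and $L$, and fixes the other generators. Taking the part odd in $L$, we get $T=L\hat T$ with $\hat T$ smooth, even on the axis. Thus
\begin{equation}\label{logL}
\frac{d\ln L}{ds}=-\av{\hat T},\qquad L(s)\ge L_0\,e^{-c_1s}.
\end{equation}

\paragraph{Step 2: for $j=0$, the evolution cannot stall at the origin.}
Suppose that $(E,L)\to(E_O,0)$, so that $E\ge E_O$ at all times. The derivatives $\partial_YH$ and $\partial_\Pi H$ vanish at $Y=\Pi=0$, by axisymmetry. At the origin of phase space, the part of $H$ quadratic in $(Y,\Pi)$ is $c_2|\Pi|^2-c_3|Y|^2$, because $g''_{tt}>0$. Hence, in a small ball about that point,
\begin{equation}
XQ=\Pi\cdot\partial_\Pi H-Y\cdot\partial_YH\ \ge\ c_4|Y||\Pi|=c_4\sqrt{Q^2+L^2}.
\end{equation}
In this ball, the function $f=\operatorname{arsinh}(Q/L)$ obeys $Xf\ge c_4$, and $|f|\le c_5\ln(1/L)$ for small $L$.

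Choose a smooth cutoff $0\le\chi\le1$, supported in the ball and equal to one near its center. Let $\Sigma$ be the closure of $\{\chi<1\}$ intersected with $\{E_O\le H\le E_0\}$. Applying \eqref{inv} to $\chi f$ gives
\begin{equation}
c_4\,[1-\mu_s(\Sigma)]\le\av{\chi Xf}=-\av{fX\chi}\le c_6\ln(1/L)\,\mu_s(\Sigma).
\end{equation}
With \eqref{logL}, it follows that $\mu_s(\Sigma)\ge c_7/s$ at late times.

The set $\Sigma$ is compact, and every geodesic starting in it radiates, by Sec.~\ref{sec34}. There is therefore a single $t_0$ such that $t_0^{-1}\int_0^{t_0}P\,dt\ge c_8$ for all these geodesics. By invariance,
\begin{equation}
-\frac{dE}{ds}=\av P\ge c_8\,\mu_s(\Sigma)\ge\frac{c_7c_8}{s}.
\end{equation}
The radiated energy would be infinite, which is a contradiction.

\paragraph{Step 3: for $j=0$, the outcome is $(+)$.}
By Step 2 and Result~\ref{r2}, the evolution tends to the SR, where now $L_S=0$. The function $\hat T$ vanishes there, since $T_c=\Oh(L^5)$. So $d\ln L/ds\to0$ by \eqref{logL}, whereas $\eps=\Oh(e^{-\lambda s})$. Hence $\eps/L\to0$, and the evolution enters $\mathcal C_+$.

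\paragraph{Step 4: the cone is entered uniformly for small $j$.}
We claim that there is an integer $n$ with the following property. For $0\le j<1/n$, every evolution obeying \eqref{data} lies in $\mathcal C_+\cap\{\ell>1/n\}$ at some time $s_0\le n$.

If not, choose a counterexample for each $n$. These curves are bounded and uniformly Lipschitz, and their measures live on a fixed compact set. Along a subsequence the curves converge locally uniformly, and the measures $ds\otimes\mu_s$ converge weakly. Eqs.~\eqref{adiabatic} and \eqref{inv}, integrated against test functions of $s$, pass to the limit. The limit is thus an adiabatic evolution with $j=0$ that obeys \eqref{data}. By Step 3, it lies in $\mathcal C_+$ at some finite time, with $\ell>0$. These are strict inequalities, continuous in $(E,L,j)$. They contradict the choice of the counterexamples for large $n$.

\paragraph{Step 5: the shape of the transition.}
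By Step 4, Eq.~\eqref{tail} and the bound $\eps\le\eta e^{-\lambda(s-n)}$ hold uniformly in $j$ and in the evolution. Evaluating the metric at the SR of the rotating primary, define
\begin{equation}\label{scales}
\Omega_*=-\frac{g'_{t\varphi}}{g'_{\varphi\varphi}},\qquad \Delta=\frac{(g'_{t\varphi})^2}{g'_{\varphi\varphi}|g''_{tt}|},\qquad s_*=\frac{1}{\Lambda\Omega_*^4}.
\end{equation}
By c), these are positive for small $j>0$, and of exact orders $j$, $j^2$ and $j^{-4}$. With $\delta=R_c-R_S$, the condition $\beta'=0$ reads
\begin{equation}
|g''_{tt}|\,\delta=2\Omega_cg'_{t\varphi}+\Omega_c^2g'_{\varphi\varphi}+\Oh(\delta^2+|\Omega_c\delta|).
\end{equation}
For $\Omega_c=\Oh(j)$ this gives
\begin{equation}
R_c=R_S-\Delta\left(\frac{2\Omega_c}{\Omega_*}-\frac{\Omega_c^2}{\Omega_*^2}\right)+\Oh(j^3).
\end{equation}
We insert \eqref{tail}, whose relative error is $\Oh(j)$ once $s$ is of order $s_*$ or larger, and use $R-R_c=\Oh(\sqrt\eps)$. This proves our main statement.

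\begin{result}\label{r3}
Assume a)--c), and fix $E_0<1$, $L_0>0$ and $u_0>0$. For all sufficiently small $j>0$, every adiabatic evolution with $E(0)\le E_0$ and $L(0)\ge L_0$ ends in an outspiral to the SR. For $u=s/s_*\ge u_0$, all points of the orbit obey
\begin{equation}\label{universal}
R=R_S-\Delta+\Delta\left(1-u^{-1/4}\right)^2+\Oh(j^3),
\end{equation}
and
\begin{equation}\label{universal2}
\Omega_c=\Omega_*u^{-1/4}\,[1+\Oh(j)],\qquad \eps\le\exp(-c\,u/j^4).
\end{equation}
The constant $c>0$ and the error bounds are independent of $u$ and of the evolution.
\end{result}

To leading order, the secondary crosses the SR inwards at $s=s_*/16$, turns at $s=s_*$ and $R=R_S-\Delta$, and then returns to the SR. None of these values depends on its initial energy, angular momentum, eccentricity or inclination. For $L(0)\le-L_0$ the same proof leads to $\mathcal C_-$. Then $u^{-1/4}$ is replaced by $-u^{-1/4}$, and \eqref{universal} describes a pure inspiral.

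The physical reason is a separation of timescales. Oscillations about the SR have frequencies of order one, so they radiate away in a slow time of order one. The azimuthal motion needs a slow time of order $j^{-4}$ to reach $\Omega_*$. Slower rotation makes the outspiral narrower, but it reduces the remaining oscillations far more.

\section{Outspiraling beyond circular motion - concrete illustrations}\label{sec4}

\subsection{An explicit geometry}

The engineered metrics of \cite{MH} are specified only on the equator. A complete metric satisfying our hypotheses is
\begin{equation}
ds^2=-W^{-2}dt^2+W^2\left[dR^2+dz^2+R^2\big(d\varphi-j\,q^{-3/2}dt\big)^2\right],
\end{equation}
where $M>0$ is arbitrary and
\begin{equation}
q=1+R^2+z^2,\qquad W=1+M\left(q^{-1/2}+\tfrac23R^2q^{-5/2}\right).
\end{equation}
For $j=0$ this is a Majumdar--Papapetrou solution \cite{MP}, sourced by extremally charged dust of density $-\nabla^2W/(4\pi W^3)$, with $\nabla^2$ the flat Laplacian. The density is positive, since
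\begin{equation}
-\nabla^2W=\tfrac13M\left(q^{-5/2}+70R^2q^{-9/2}\right).
\end{equation}
The secondary is neutral, and the rotation is prescribed by hand.

At $j=0$, the critical points of $g_{tt}$ are those of $W$, and
\begin{equation}
\partial_zW=-Mz\left(q^{-3/2}+\tfrac{10}{3}R^2q^{-7/2}\right),\qquad
\partial_RW\big|_{z=0}=-MR\,q^{-7/2}\left(q^2+2q-\tfrac{10}{3}\right).
\end{equation}
They are the origin, where $W''=M/3>0$, and a nondegenerate ring of maxima at $R_S^2=\sqrt{13/3}-2$. This verifies a), and $g'_{\varphi\varphi}=2R_SW^2>0$ at the ring, which is the only place where Result~\ref{r3} uses this sign. Condition b) follows from $g_{tt}=-W^{-2}+j^2W^2R^2q^{-3}$. Finally, at the ring,
\begin{equation}
\partial_jg'_{t\varphi}=-W^2R_S\,(2-R_S^2)\,q^{-5/2}<0,
\end{equation}
which is c). Result~\ref{r3} therefore applies for every $M>0$.

\subsection{Eccentric equatorial orbits}

It was suggested in \cite{MH} that dissipation would circularize eccentric orbits. This is not true of all inspirals \cite{Kennefick}. We now show that it does hold along outspirals, at any spin.

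Take an equatorial orbit of any eccentricity, with radial frequency $\kappa$ and mean angular velocity $\bar\Omega=\av{X\varphi}$. Expand
\begin{equation}
R^2e^{2i\varphi}=\sum_nZ_ne^{iw_nt},\qquad w_n=2\bar\Omega+n\kappa .
\end{equation}
Then \eqref{PT} gives
\begin{equation}\label{modes}
\av P=\frac1{10}\sum_nw_n^6|Z_n|^2+\frac1{30}\av{(X^3R^2)^2},\qquad \av T=\frac15\sum_nw_n^5|Z_n|^2 .
\end{equation}
The radial action $I=\frac1{2\pi}\oint p_R\,dR$ satisfies $\kappa\,dI=dE-\bar\Omega\,dL$. The fifth power is increasing, so $(w_n-2\bar\Omega)w_n^5\ge(w_n-2\bar\Omega)(2\bar\Omega)^5$. Also, $\sum_n(w_n-2\bar\Omega)|Z_n|^2=2\av{R^4(X\varphi-\bar\Omega)}$ by Parseval's identity. Therefore
\begin{equation}\label{action}
\kappa\frac{dI}{ds}\le-\frac{32}{5}\bar\Omega^5\av{R^4(X\varphi-\bar\Omega)}-\frac1{30}\av{(X^3R^2)^2}.
\end{equation}
At any eccentricity, $I$ decreases if the angular velocity, measured in the sense of the mean motion, is positively correlated with $R^4$.

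For a small radial amplitude $\alpha$, Eq.~\eqref{ULL} turns the right-hand side of \eqref{action} into
\begin{equation}
\left(\frac{64}{5}\frac{\beta R_c^3}{B}\,\Omega_c^5\sigma-\frac1{15}R_c^2\kappa^6\right)\alpha^2+\Oh(\alpha^3).
\end{equation}
The bracket is negative when $\Omega_c\sigma\le0$. By \eqref{qc}, \emph{a small radial action decreases all along an outspiral, including at its turning point}.

Eccentricity can nevertheless change the outcome. At $L=L_S$ one has $\bar\Omega=\Oh(\alpha^2)$, and to first order $R=R_S+\alpha\cos\kappa t$ and $\varphi=(\alpha U_{RL}/\kappa)\sin\kappa t$. Hence $Z_{\pm1}=\alpha R_S(1\pm R_SU_{RL}/\kappa)+\Oh(\alpha^2)$, and \eqref{modes} yields
\begin{equation}
\frac{dL}{ds}\Big|_{L=L_S}=\frac45\,\frac{\beta\kappa^4R_S^3}{B}\,g'_{t\varphi}\,\alpha^2+\Oh(\alpha^3).
\end{equation}
This is negative for $b>0$. A circular orbit never reaches $L_S$. By contrast, a slightly eccentric equatorial orbit that starts close enough above $L_S$ crosses it in finite time and cannot cross back, so its outcome is not $(+)$. Thus the condition $L(0)\ge L_0$ in Result~\ref{r3} cannot be replaced by $L(0)>L_S$.

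\section{Gravitational Wave Signatures}\label{sec5}

For an observer on the axis at distance $d$, the quadrupole strain has amplitude
\begin{equation}
h=\frac{4m}{d}\left[R_c^2\Omega_c^2+\Oh(\sqrt\eps)\right].
\end{equation}
In outcomes $(\pm)$, the epicyclic part fades exponentially. What remains is a single line of angular frequency $2|\Omega_c|$. By \eqref{tail},
\begin{equation}
2|\Omega_c|\simeq2(\Lambda mt)^{-1/4},\qquad h\simeq\frac{4mR_S^2}{d}(\Lambda mt)^{-1/2}.
\end{equation}
The backward chirp therefore survives arbitrary initial eccentricity and inclination. Its leading behavior is the same for $(+)$ and $(-)$, so it does not by itself identify an outspiral.

Within the quadrupole approximation, the ratio $h/\Omega_c^2\propto R_c^2$ does identify it. Under the conditions of Result~\ref{r3}, this ratio has a minimum at $t\simeq s_*/m$, and afterwards grows by a fraction $2\Delta/R_S$, to leading order. For the opposite sign of $L$, it keeps decreasing.

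Eq.~\eqref{universal2} also bounds the strain during this outspiral by $4mR_S^2\Omega_*^2[1+\Oh(j)]/d$, which is of order $j^2$. For slowly rotating primaries, this proves the faintness of the outspiral that was observed in the examples of \cite{MH}.

\section{Conclusions and Discussions}\label{sec6}

We have extended the inspiral--outspiral transition of \cite{MH} from circular equatorial orbits to general bound motion. Along a stable branch, the transition persists under small eccentricity and inclination at any spin. Around a toroidal primary, the outcomes of all bound orbits are classified. For slow rotation, all orbits obeying \eqref{data} inspiral and then outspiral along the curve \eqref{universal}. The only property of the fast motion that entered the averages was the invariance \eqref{inv}, which is why resonances and chaos do not affect these conclusions.

Our results share the physical limitations of \cite{MH}: the secondary is a test body and the fluxes are quadrupolar. In addition, Sec.~\ref{vac} shows that in general relativity a stable turning point lies inside matter. Dynamical friction, which can dominate the inspiral into a boson star \cite{Macedo}, may then be important. It is not included here.

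Several questions remain open. For rapid rotation, we have not located the boundary between the outcomes $(+)$ and $(-)$, nor shown that the two borderline outcomes are nongeneric. Applying Results~\ref{r1} and \ref{r2} to a given numerical boson star requires checking vertical stability and conditions i--ii, which we have not done. Finally, for a primary with an ergoregion, Result~\ref{r1} covers the transition itself but not the late approach to a light ring.

\end{document}
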